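\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[A short proof of nonexistence in exterior domains]{A short proof of nonexistence for a weighted elliptic equation in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Huang and Ye proved that the problem
$$-\mathrm{div}(|x|^\theta\nabla u)=|x|^\ell u^p\ \text{ in }\R^N\setminus\overline B,\qquad u=0\ \text{ on }\partial B,$$
with $B$ the unit ball, has no nontrivial nonnegative solution when $N':=N+\theta>2$, $\tau:=\ell-\theta>-2$ and $0<p\le\frac{N'+2+2\tau}{N'-2}$. We give a short proof of the whole theorem, critical exponent included, using only the maximum principle and an average over spheres. Stability, energy estimates and the reduction to radial solutions are not needed. The main step is a linear bound for the quotient of a solution by its reflection.
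\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the open unit ball of $\R^N$ and let $p>0$. This note concerns the problem
\begin{equation}\label{P}
-\mathrm{div}(|x|^\theta\nabla u)=|x|^\ell u^p\ \text{ in }\R^N\setminus\overline B,\qquad u=0\ \text{ on }\partial B.
\end{equation}
Solutions are nonnegative and belong to $C^2(\R^N\setminus\overline B)\cap C^0(\R^N\setminus B)$. By linear regularity theory they are $C^1$ up to $\partial B$, see \cite[Chapter 9]{GT}.

In the model case $\theta=\ell=0$, $N\ge3$, there is not even a positive supersolution for $p\le\frac{N}{N-2}$, see \cite{AMQ,AS}, while there are infinitely many positive solutions for $p>\frac{N+2}{N-2}$, see \cite{DDMW}. For the exponents in between, a nonexistence proof has to use the boundary condition. Reichel and Zou \cite{RZ} treated subcritical nonlinearities by moving spheres. Dai and Qin \cite{DQ} extended their result, again for strictly subcritical growth, by scaling spheres in an integral equation.

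For general weights, we put
$$N':=N+\theta,\qquad\tau:=\ell-\theta,\qquad p_s:=\frac{N'+2+2\tau}{N'-2}.$$
Our purpose is to give a simpler proof of the following theorem of Guo, Huang and Ye \cite[Theorem 1.1]{GHY}. It includes the critical exponent and makes no hypothesis of symmetry, boundedness or decay.

\begin{thm}\label{main}
Assume that $N'>2$, $\tau>-2$ and $0<p\le p_s$. Then every nonnegative solution of \eqref{P} vanishes identically.
\end{thm}

For $p>1$, the proof in \cite{GHY} first shows that $|x|^{(N'-2)/2}u$ increases along rays. It deduces from the linearized equation that $u$ is stable, and then quotes an integral estimate for stable solutions. For $p\le1$ it adapts from \cite{AMQ} a construction of radial solutions and quotes a solvability criterion for a singular ODE.

We keep the monotonicity step, with a shorter proof, and replace all the rest. For $p>1$, one more application of the maximum principle shows that $|x|^{(N'-2)/2}u$ tends to infinity (Proposition \ref{growth}). A single differential inequality, for the geometric mean over spheres, then gives a contradiction for every $0<p\le p_s$.

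The argument closest to Proposition \ref{growth} that we know is due to Li and Souplet \cite{LS}, and concerns monotone solutions $u(y,t)$ in a half-space; see \cite{CLZ,DSS} for earlier work on that problem. They prove that $u\le\frac tT\,U$ for $0<t<T$, where $U=\lim_{t\to\infty}u$. As $U$ may be singular, they rely on stability and energy estimates. We use the same factor $t/T$, but put the reflection of the solution in place of $U$. The reflection is smooth and positive, so no estimate is required.

The exponent $p_s$ is known to be optimal \cite{GHY}. For completeness we check this by the classical phase plane method, as in \cite{DDMW} for the model case. This is not used for Theorem \ref{main}.

\begin{thm}\label{exist}
Assume that $N'>2$, $\tau>-2$ and $p>p_s$. For every sufficiently small $\e>0$, problem \eqref{P} has a positive radial solution with $u'(1)=\e$.
\end{thm}

As in \cite{GHY}, we work with the Emden--Fowler variables. Set
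$$a:=\frac{N'-2}{2}>0,\qquad b:=2+\tau-a(p-1)=a(p_s-p),$$
and $v(t,\omega):=e^{at}u(e^t\omega)$ on $\Sigma:=(0,\infty)\times\Sp^{N-1}$. For $x=e^t\omega$ we have
$\mathrm{div}(|x|^\theta\nabla u)=|x|^{\theta-2}(u_{tt}+2au_t+\Delta_{\Sp^{N-1}}u)$, so \eqref{P} becomes
\begin{equation}\label{C}
-\Delta v+a^2v=e^{bt}v^p\ \text{ in }\Sigma,\qquad v(0,\cdot)=0.
\end{equation}
From now on, $\nabla$ and $\Delta=\partial_t^2+\Delta_{\Sp^{N-1}}$ refer to the cylinder. If $N=1$, we treat each half-line separately and replace the sphere by a point. For $T>0$ we write
$$\Sigma_T:=(0,T)\times\Sp^{N-1},\qquad v_T(t,\omega):=v(2T-t,\omega).$$
The maximum principle and Hopf's lemma \cite[Lemma 3.4 and Theorem 3.5]{GT} will be used in the following form.

\medskip\noindent
{\bf (MP)} {\it Let $L=\Delta+X\cdot\nabla-c$, where $X$ is a bounded vector field and $c\ge0$ is a constant. Let $\xi\in C^2(\Sigma_T)\cap C^1(\overline\Sigma_T)$ satisfy $L\xi\le0$ in $\Sigma_T$ and $\xi\ge0$ on $\partial\Sigma_T$. Then either $\xi\equiv0$, or $\xi>0$ in $\Sigma_T$ and its inner normal derivative is positive at each boundary point where $\xi=0$.}

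\section{Existence for $p>p_s$}

\begin{proof}[Proof of Theorem \ref{exist}]
Since $p>p_s$, the number $m:=\frac{2+\tau}{p-1}$ lies in $(0,a)$. Thus $\alpha:=2(a-m)$ and $\beta:=m(2a-m)$ are positive. The function $u=r^{-m}y(\ln r)$ is the required solution, provided that the solution of
$$y''+\alpha y'-\beta y+|y|^{p-1}y=0,\qquad y(0)=0,\quad y'(0)=\e$$
is positive on $(0,\infty)$. Let $G(y):=\beta y^2-\frac2{p+1}|y|^{p+1}$, and let $y_*$ be the positive zero of $G$. The energy $E:=y'^2-G(y)$ satisfies $E'=-2\alpha y'^2$, so $y$ exists for all $t>0$.

Suppose that $y$ has a first positive zero $t_1$. Then $E\ge E(t_1)\ge0$, that is $y'^2\ge G(y)$, on $[0,t_1]$. At a maximum point of $y$ in this interval, this forces $y\ge y_*$. Consequently
$$\e^2\ge E(0)-E(t_1)=2\alpha\int_0^{t_1}y'^2\,dt\ge2\alpha\int_0^{y_*}\sqrt{G(z)}\,dz,$$
which fails for small $\e$.
\end{proof}

\section{Nonexistence for $0<p\le p_s$}

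In this section $0<p\le p_s$, so that $b\ge0$. Suppose that $v\ge0$ is a nontrivial solution of \eqref{C}. By (MP),
\begin{equation}\label{pos}
v>0\ \text{ in }\Sigma,\qquad\partial_tv(0,\cdot)>0.
\end{equation}
We begin with the monotonicity, which is \cite[Proposition 3.1]{GHY} when $p>1$. The proof is the moving plane method of Alexandrov and Serrin, see \cite{GNN}, written as a first contact argument.

\begin{prop}\label{mono}
The function $v$ is increasing in $t$.
\end{prop}

\begin{proof}
For $0\le s\le t$ and $\omega\in\Sp^{N-1}$, define
$$Q(s,t,\omega):=\frac{v(t,\omega)-v(s,\omega)}{t-s}\ \text{ if }s<t,\qquad Q(t,t,\omega):=\partial_tv(t,\omega).$$
This function is continuous because $v\in C^1(\overline\Sigma)$, and it is positive for $s=0$ by \eqref{pos}. Suppose that the closed set $\{Q\le0\}$ is not empty. By compactness, $s+t$ attains a minimum $2T>0$ on this set. By continuity, $Q\ge0$ when $s+t=2T$, which means that $\xi:=v_T-v\ge0$ in $\overline\Sigma_T$. Since $b\ge0$, it follows that
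$$-\Delta\xi+a^2\xi=e^{b(2T-t)}v_T^p-e^{bt}v^p\ge0\quad\text{in }\Sigma_T.$$
Moreover $\xi(0,\cdot)>0$ and $\xi(T,\cdot)=0$. So (MP) gives $\xi>0$ for $0\le t<T$, and $2\partial_tv(T,\cdot)=-\partial_t\xi(T,\cdot)>0$. Hence $Q>0$ whenever $s+t=2T$, contrary to the choice of $T$.
\end{proof}

The next proposition turns monotonicity into growth.

\begin{prop}\label{growth}
If $p>1$, then $v\le\frac tT\,v_T$ in $\Sigma_T$ for every $T>0$. In particular, $v(t,\cdot)\to\infty$ uniformly as $t\to\infty$.
\end{prop}

\begin{proof}
The function $v_T$ is positive and $C^2$ on $\overline\Sigma_T$. By Proposition \ref{mono}, we have $v\le v_T$ and $\partial_tv_T\le0$ there. Put $\rho:=v/v_T$ and $L:=\Delta+2\nabla\ln v_T\cdot\nabla$. Then, in $\Sigma_T$,
\begin{align*}
L\rho&=\rho\Big(\frac{\Delta v}{v}-\frac{\Delta v_T}{v_T}\Big)=\rho\big(e^{b(2T-t)}v_T^{p-1}-e^{bt}v^{p-1}\big)\ge0,\\
L\Big(\frac tT\Big)&=\frac{2\,\partial_tv_T}{T\,v_T}\le0.
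\end{align*}
Both $\rho$ and $t/T$ equal $0$ at $t=0$ and $1$ at $t=T$. Therefore $\rho\le t/T$ by (MP). Taking $t=1<T$, we obtain $v(2T-1,\cdot)\ge T\min v(1,\cdot)$, and this minimum is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Denote by $\langle\cdot\rangle$ the average over $\Sp^{N-1}$, and set $h(t):=\langle\ln v(t,\cdot)\rangle$ and $g:=e^h$ for $t>0$. Dividing \eqref{C} by $v$ gives
$$\Delta\ln v+|\nabla\ln v|^2=a^2-e^{bt}v^{p-1}.$$
We average this identity. Jensen's inequality, for the square and for the exponential, gives $\langle|\nabla\ln v|^2\rangle\ge h'^2$ and $\langle e^{(p-1)\ln v}\rangle\ge g^{p-1}$, whatever the sign of $p-1$. Hence
\begin{equation}\label{ode}
\frac{g''}{g}=h''+h'^2\le a^2-e^{bt}g^{p-1}.
\end{equation}
We claim that
\begin{equation}\label{lim}
e^{bt}g^{p-1}\to\infty\quad\text{as }t\to\infty.
\end{equation}
For $p>1$, this follows from Proposition \ref{growth} and $b\ge0$. For $p\le1$, note that \eqref{ode} implies
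$$\big(e^{2at}(e^{-at}g)'\big)'=e^{at}(g''-a^2g)\le0.$$
For $t\ge1$ we thus have $(e^{-at}g)'\le C_1e^{-2at}$, and so $g\le C_2e^{at}$. It follows that $e^{bt}g^{p-1}\ge C_2^{p-1}e^{(2+\tau)t}$, which proves \eqref{lim} because $\tau>-2$.

By \eqref{ode} and \eqref{lim}, $g''+g\le0$ on some interval $[t_0,\infty)$. Then
$$0\ge\int_{t_0}^{t_0+\pi}(g''+g)\sin(t-t_0)\,dt=g(t_0)+g(t_0+\pi)>0,$$
a contradiction.
\end{proof}

\section{Further remarks}

\begin{rem}
Proposition \ref{growth} is needed only for $p=p_s$. If $1<p<p_s$, then $b>0$ and \eqref{lim} already follows from Proposition \ref{mono}. If $p=p_s$, the constant $a^{2/(p-1)}$ solves the equation in \eqref{C}, so a positive lower bound for $v$ at infinity is not enough. If $p\le1$, neither proposition is used.
\end{rem}

\begin{rem}
Theorem \ref{exist} gives a continuum of positive radial solutions for each $p>p_s$. The uniqueness assertion of \cite[Theorem 1.2]{GHY} must therefore be read within the class $u=O(|x|^{2-N'})$, to which its proof applies. This has no bearing on Theorem \ref{main}.
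\end{rem}

\end{document}
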